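\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\widetilde M}
\numberwithin{equation}{section}

\title{Ramanujan Type Congruences for Quotients of Klein Forms of Large Prime Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huber, Mayes, Opoku and Ye listed, by computer, quotients of Klein forms of weight at most $5$ and prime level $p\le 19$ that satisfy Ramanujan type congruences modulo all powers of $p$. Here the problem is studied in every weight and for all sufficiently large $p$. The products that satisfy such a congruence and are not cusp forms are shown to make up exactly two families, of weights $2$ and $3$. Cusp forms are classified as well, except when the integer nearest to the mean of their exponents is positive and even. In weights $1$ and $2$ the classification is obtained for every prime $p\ge5$. Two conjectures of those authors are proved, and a product missing from their list at level $17$ is supplied. The proofs combine the expansion of a product at the cusp $0$, an obstruction modulo $p$ for newforms whose $p$th coefficient is divisible by $p$, and the quantitative idempotent theorem.
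\end{abstract}

\maketitle

\section{Introduction}

Garvan, Kim and Stanton \cite{GKS} proved that for $p=5,7,11$ the number of $p$-core partitions of $p^jn-(p^2-1)/24$ is divisible by $p^j$. Huber, Mayes, Opoku and Ye \cite{HMOY} placed the generating function for $p$-cores in a much larger class of products and asked which members of the class behave in the same way. For a prime $p\ge5$ and $0<i<p$, write $J_i=(q^i,q^{p-i};q^p)_\infty$, where $q=e^{2\pi i\tau}$. The products are
\begin{equation}\label{prod}
f=f_{a_0,\ldots,a_{(p-1)/2}}=q^{\ell_1}(q^p;q^p)_\infty^{a_0}\prod_{i=1}^{(p-1)/2}J_i^{a_i},\qquad a_i\in\Z,\quad a_0=2k,\quad k\in\Z^+.
\end{equation}
To define $\ell_1$, extend $i\mapsto a_i$ to an even function $a$ on $\Z/p\Z$. Let $\langle x\rangle$ denote the fractional part of $x$, let $\mathbf B(x)=\langle x\rangle^2-\langle x\rangle+\frac16$, and put
\[
b=\frac1{24}\sum_{x\bmod p}a(x),\qquad \ell_u=\frac p4\sum_{x\bmod p}a(x)\,\mathbf B\Big(\frac{ux}p\Big)\quad(p\nmid u).
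\]
We call $f$ \emph{admissible} if $b$ is a nonnegative integer, $\sum i^2a_i\equiv0\pmod p$, and every $\ell_u$ is nonnegative. These are the conditions of \cite[Lemma 2.2]{HMOY} for $f$ to lie in $M_k(\Gamma_1(p))$. An admissible product is $\Delta(p\tau)^b$ times a quotient of Klein forms.

\begin{Definition}[\cite{HMOY}]
A modular form $\sum A(n)q^n\in\Z[[q]]$ satisfies a Ramanujan type congruence modulo $p$ if $A(p^jn)\equiv0\pmod{p^j}$ for all $n,j\ge1$. The congruence is chimeral if this holds for $j=1$ but not for all $j$.
\end{Definition}

The main theorem of \cite{HMOY}, Theorem 1.4 there, lists admissible products with Ramanujan type congruences for $k\le5$ and $p\le19$. It is obtained by testing the lattice points of a polytope, of which there are nearly fourteen million when $k=5$ and $p=19$. The exponent sets at general level are studied further in \cite{HOY}. We know of no earlier classification of the congruences that covers infinitely many primes.

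Two families are central to our results:
\[
X_{s,t}=q^s\frac{(q^p;q^p)_\infty^4J_{t-s}J_{t+s}}{J_s^2J_t^2}\quad\Big(1\le s<t\le\frac{p-1}2\Big),\qquad
Y_s=q^s\frac{(q^p;q^p)_\infty^6J_{2s}}{J_s^4}\quad\Big(1\le s\le\frac{p-1}2\Big).
\]
Let $c(f)\ge0$ be the integer nearest to $24b/p$, which is the mean value of $a$. In particular $c(f)=0$ for every pure quotient of Klein forms, that is, whenever $b=0$. Our main theorem has no restriction on the weight.

\begin{Theorem}\label{main}
For each $k\ge1$ there is a number $p_0(k)$ with the following property. Let $p>p_0(k)$ be prime, and let $f$ be an admissible product of weight $k$ and level $p$.
\begin{enumerate}[(1)]
\item Suppose that $f$ is not a cusp form, or that $c(f)=0$. Then $f$ satisfies a Ramanujan type congruence modulo $p$ if and only if $k=2$ and $f$ is some $X_{s,t}$, or $k=3$ and $f$ is some $Y_s$.
\item Suppose that $c(f)$ is odd. Then $f$ satisfies a Ramanujan type congruence modulo $p$ if and only if $p\equiv7\pmod 8$ and $f=\eta(\tau)^3\eta(p\tau)^3$.
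\end{enumerate}
\end{Theorem}

Thus in each weight only finitely many non-cuspidal products outside the two families satisfy a congruence, over all primes together. The generating functions for $7$-cores and $11$-cores are among these sporadic examples. Several parts of the classification hold with no lower bound on $p$. Write $U_p\sum A(n)q^n=\sum A(pn)q^n$.

\begin{Theorem}\label{allp}
Let $p\ge5$ be prime. Then $X_{s,t}$ and $Y_s$ are admissible, and
\begin{equation}\label{eig}
U_pX_{s,t}=pX_{s,t},\qquad U_pY_s=p^2Y_s.
\end{equation}
Conversely, let $f$ be an admissible product of weight $k$ that satisfies a Ramanujan type congruence modulo $p$.
\begin{enumerate}[(1)]
\item If $f$ lies in the Eisenstein subspace, then $f$ is some $X_{s,t}$ or $Y_s$.
\item If $k\le2$, then $f$ is one of the $\binom{(p-1)/2}{2}$ products $X_{s,t}$.
\item If $k\le4$ and the congruences hold modulo $p^{2j}$, then $f$ is some $Y_s$.
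\item It is not possible that $k<12b<p$.
\end{enumerate}
\end{Theorem}

For $Y_{(p-1)/2}$ and three of the $X_{s,t}$, the congruences implied by \eqref{eig} were verified in \cite{HMOY} for $p\le101$ and conjectured for all larger $p$. They turn out to follow from classical identities for the Weierstrass function, so the substance of both theorems lies in the converse direction.

Theorem \ref{main} leaves out the cusp forms with $c(f)$ positive and even, and we do not classify all of these. Section \ref{discussion} explains the difficulty. We do settle the eta quotients in the range of weights treated in \cite{HMOY}.

\begin{Theorem}\label{eta}
Let $p\ge13$. An admissible product $\eta(\tau)^c\eta(p\tau)^d$ of weight at most $5$ satisfies a Ramanujan type congruence modulo $p$ if and only if
\[
c=d=3,\quad p\equiv7\pmod 8,\qquad\text{or}\qquad c=d=4,\quad p\equiv5\pmod6.
\]
In both cases $U_pf=-pf$.
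\end{Theorem}

In particular, the vector $(8,4,4,4,4,4,4,4,4)$ must be added to the list for $p=17$ in \cite[Theorem 1.4(5)]{HMOY}. Our last result proves \cite[Conjecture 7.7]{HMOY}. Here $\vec0$ stands for as many zeros as are needed to reach length $(p+1)/2$.

\begin{Theorem}\label{chim}
One has $U_pf_{\vec a}\equiv0\pmod p$ if $p\ge11$ and $\vec a$ is one of
\begin{gather*}
(6,-5,3,0,-2,1,\vec0),\quad(6,2,-4,-3,1,1,\vec0),\quad(6,-1,-1,-3,2,\vec0),\\
(6,1,\vec0,1,-3,-2),\quad(6,-5,4,-3,1,\vec0),
\end{gather*}
and also if $p\ge13$ and $\vec a$ is one of
\[
(6,3,-2,\vec0,1,0,-3,-2),\quad(6,-3,2,-1,-2,0,1,\vec0),\quad(6,5,2,2,1,1,-2,\vec0).
\]
For all sufficiently large $p$ these eight congruences are chimeral.
\end{Theorem}

The idea behind Theorem \ref{main} is that a congruence modulo \emph{all} powers of $p$ forces $\lambda/p$ to be an algebraic integer for each eigenvalue $\lambda$ of $U_p$ occurring in $f$. This property survives complex conjugation, so it can be moved to the cusp $0$. The expansion there is governed modulo $p$ by the Taylor coefficients of a quotient of theta functions, which are forms of level one. Lemma \ref{key} rules out a cuspidal part in these coefficients, over a range of weights, without any ordinarity assumption on $p$. The closest earlier statement known to us is the weight two result of Bergdall and Pollack \cite[Proposition 2.2]{BP} on slopes between $0$ and $1$. Our proof uses the trace to level one in the manner of Serre \cite{Se} and Gross \cite{Gr}, together with the theta cycles of Tate and Jochnowitz \cite{J}. The use of theta cycles to exclude congruences is due to Kiming and Olsson \cite{KO} and to Ahlgren and Boylan \cite{AB}; see \cite{W} for recent results on a fixed form.

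Section \ref{polytope} describes the exponent vectors of a given weight when $p$ is large. Section \ref{eigen} treats the eigenspaces of $U_p$ and the Eisenstein products. Section \ref{filt} contains the results modulo $p$, and Section \ref{zero} applies them at the cusp $0$. Theorem \ref{main} is proved in Section \ref{higher} and Theorem \ref{chim} in Section \ref{chimeral}.

\section{The exponent polytope for large primes}\label{polytope}

We begin with notation. For even $m\ge2$ let $G_m=-\frac{B_m}{2m}+\sum_{n\ge1}\sigma_{m-1}(n)q^n$, and put
\begin{equation}\label{theta}
\vartheta(z)=(e^{z/2}-e^{-z/2})\prod_{n\ge1}\frac{(1-e^zq^n)(1-e^{-z}q^n)}{(1-q^n)^2}
=z\exp\Big(-2\sum_{m\ge2\text{ even}}G_m\frac{z^m}{m!}\Big).
\end{equation}
The second expression follows by taking logarithms; see \cite{Z}. For an admissible product we define $Q_m\in\Q[[q]]$ by
\begin{equation}\label{Qm}
\sum_{m\ge0}Q_mz^m=\prod_{j=1}^{(p-1)/2}\Big(\frac{\vartheta(jz)}{jz}\Big)^{a_j}
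=\exp\Big(-2\sum_{m\ge2\text{ even}}A_mG_m\frac{z^m}{m!}\Big),\qquad A_m=\sum_{j=1}^{(p-1)/2}a_jj^m.
\end{equation}
Then $Q_0=1$, and $Q_m=0$ for odd $m$. For $m\le p-3$ the series $Q_m$ is $p$-integral. Since $p\mid A_2$, it is congruent modulo $p$ to a modular form of level one and weight $m$.

We use the Klein forms $K_{(x,y)}$ and their transformation laws as given in \cite[Lemma 2.1]{HMOY}. By \cite[Section 2]{HMOY},
\begin{equation}\label{klein}
f=\Delta(p\tau)^b\prod_{j=1}^{(p-1)/2}K_{(j/p,0)}(p\tau)^{a_j}.
\end{equation}
This form has no zeros in the upper half plane. It has order $\ell_u$ at the cusp $u/p$ and order $b$ at each of the other $(p-1)/2$ cusps. The valence formula therefore reads
\begin{equation}\label{val}
\sum_{u=1}^{(p-1)/2}\ell_u+\frac{p-1}2\,b=\frac{k(p^2-1)}{24}.
\end{equation}

\begin{Lemma}[Green and Sanders {\cite[Theorem 1.3]{GS}}]\label{gs}
Let $a:\Z/p\Z\to\Z$ and $\hat a(u)=\sum_xa(x)e^{2\pi iux/p}$. If $\frac1p\sum_u|\hat a(u)|\le M$, then $a$ is a signed sum of at most $\exp\exp(CM^4)$ indicator functions of cosets of subgroups. The constant $C$ is absolute.
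\end{Lemma}

\begin{Lemma}\label{sparse}
There is a constant $C_k$ such that the exponents of any admissible product of weight $k$ can be written $a=c+a'$, with $c\in\Z$ and $|c|+\sum_x|a'(x)|\le C_k$.
\end{Lemma}

\begin{proof}
Let $L(u)=\sum_xa(x)\mathbf B(ux/p)$. Then $L(0)=4b$ and $L(u)=4\ell_u/p$ for $p\nmid u$, so $L\ge0$. By \eqref{val},
\[
L(0)\le\frac{k(p+1)}3,\qquad\sum_{u\bmod p}L(u)=\frac{k(p^2-1)}{3p}+\frac{4b}p\le\frac{k(p+1)}3.
\]
The Fourier series $\mathbf B(x)=\pi^{-2}\sum_{n\ge1}n^{-2}\cos2\pi nx$ and M\"obius inversion give
\[
\hat a(u)=\pi^2\sum_{n\ge1}\frac{\mu(n)}{n^2}L(nu).
\]
Separating the terms with $p\mid n$, we obtain
\[
\frac1p\sum_u|\hat a(u)|\le\frac{\pi^4}{6}\Big(1+\frac1p\Big)\frac{k(p+1)}{3p}<8k.
\]
The only cosets in $\Z/p\Z$ are points and the whole group, so Lemma \ref{gs} gives the result.
\end{proof}

Lemma \ref{sparse} allows us to pass to a limit in $p$. Suppose that an admissible product of weight $k$ is given for each $p$ in an infinite set $\mathcal P$ of primes. After shrinking $\mathcal P$, there are integers $c$ and $r\ge0$ and nonzero integers $\epsilon_1,\ldots,\epsilon_r$, all independent of $p$, and distinct indices $n_1(p),\ldots,n_r(p)\in[1,\frac{p-1}2]$, such that
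\[
a_{n_j(p)}=c+\epsilon_j\quad(1\le j\le r),\qquad a_i=c\quad\text{for all other }i\ge1.
\]
Then
\begin{equation}\label{cd}
24b=cp+d,\qquad d=2k-c+2\sum_j\epsilon_j,
\end{equation}
and $c=c(f)$ for large $p$.

Fix a nonprincipal ultrafilter on $\mathcal P$, and say that a statement holds for \emph{almost all} $p$ if it holds on a member of the ultrafilter. The ultraproduct of the fields $\F_p$ has characteristic zero, so its subfield generated by the sequences $(n_j(p))_p$ embeds in $\C$. Let $\nu_j\in\C$ be the image of $(n_j(p))_p$. For any polynomial $\Pi$ with rational coefficients,
\begin{equation}\label{los}
\Pi(\nu_1,\ldots,\nu_r)=0\iff\Pi(n_1(p),\ldots,n_r(p))\equiv0\pmod p\ \text{ for almost all }p.
\end{equation}
In particular the $2r$ numbers $\pm\nu_j$ are distinct, and $\sum\epsilon_j\nu_j^2=0$. Define
\[
\sum_{m\ge0}\mathcal Q_mz^m=\prod_{j=1}^r\Big(\frac{\vartheta(\nu_jz)}{\nu_jz}\Big)^{\epsilon_j}.
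\]

\begin{Lemma}\label{limit}
In this situation the following hold.
\begin{enumerate}[(1)]
\item If a fixed integral linear relation among finitely many coefficients of $Q_m$ holds modulo $p$ for almost all $p$, then it holds exactly for $\mathcal Q_m$.
\item If $\mathcal Q_m=0$ for all large $m$, then $r=0$, so that $f=\eta(\tau)^c\eta(p\tau)^d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For even $m$ with $0<m<p-1$ we have $\sum_{i=1}^{(p-1)/2}i^m\equiv0$, and hence $A_m\equiv\sum_j\epsilon_jn_j(p)^m\pmod p$. So (1) follows from \eqref{theta}, \eqref{Qm} and \eqref{los}.

In (2), the coefficients of $q^1$ and $q^0$ in $\sum\mathcal Q_mz^m$ are polynomials in $z$. Their quotient is $-\sum_j\epsilon_j(e^{\nu_jz}+e^{-\nu_jz}-2)$. The functions $z^ne^{\lambda z}$ are linearly independent, so $r=0$.
\end{proof}

\section{Eigenspace characterization and Eisenstein products}\label{eigen}

We recall some standard facts; see \cite[Sections 4.6 and 4.7]{Mi}. For Dirichlet characters $\chi$ modulo $p$ with $\chi(-1)=(-1)^k$, let
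\[
E_{k,\chi}=\sum_{x,y\ge1}\chi(y)x^{k-1}q^{xy},\qquad
G_{k,\chi}=\tfrac12L(1-k,\chi)+\sum_{x,y\ge1}\chi(x)x^{k-1}q^{xy}.
\]
Omit $E_{k,\chi}$ when $k=1$, and also when $k=2$ and $\chi$ is principal. The remaining series are Hecke eigenforms of character $\chi$, and they form a basis for the Eisenstein subspace of $M_k(\Gamma_1(p))$. The eigenvalue of $U_p$ is $p^{k-1}$ on $E_{k,\chi}$ and $1$ on $G_{k,\chi}$. Each $E_{k,\chi}$ vanishes at all the cusps $u/p$.

If $\chi$ is not principal, then $S_k(p,\chi)$ is spanned by newforms, and their $U_p$-eigenvalues have absolute value $p^{(k-1)/2}$. If $\chi$ is principal and $k<12$, the same holds with absolute value $p^{(k-2)/2}$.

Let $\mathcal S_k(\chi)$ be the sum of the generalized eigenspaces of $U_p$ on $S_k(p,\chi)$ belonging to those eigenvalues $\lambda$ for which $\lambda/p$ is an algebraic integer.

\begin{Lemma}\label{decomp}
Let $0\ne f=\sum A(n)q^n\in M_k(\Gamma_1(p))\cap\Z[[q]]$ with $k\ge1$, and let $\alpha\in\Z^+$. Suppose that $p^{\alpha j}\mid A(p^jn)$ for all $n,j\ge1$. Then $\lambda/p^\alpha$ is an algebraic integer for every eigenvalue $\lambda$ of $U_p$ occurring in $f$. In particular, $k\ge2$ and
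\[
f\in\bigoplus_\chi\C E_{k,\chi}\oplus\bigoplus_\chi\mathcal S_k(\chi).
\]
\end{Lemma}

\begin{proof}
The space $V=M_k(\Gamma_1(p))\oplus\C$ is finite dimensional, and both summands are stable under $U_p$. The series $(U_p/p^\alpha)^j(f-A(0))$ all lie in the finitely generated group $V\cap\Z[[q]]$. Hence a monic integral polynomial in $U_p/p^\alpha$ kills $f-A(0)$, and therefore also kills its component $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allp}, except for part (4)]
The Weierstrass function of the lattice $2\pi i(\Z\tau+\Z)$ is
\begin{equation}\label{wp}
\wp(z)=-2G_2+\sum_{n\in\Z}\frac{e^zq^n}{(1-e^zq^n)^2}.
\end{equation}
It satisfies the classical identities
\[
\wp(z_1)-\wp(z_2)=\frac{\vartheta(z_2-z_1)\vartheta(z_2+z_1)}{\vartheta(z_1)^2\vartheta(z_2)^2},\qquad
\wp'(z_1)=-\frac{\vartheta(2z_1)}{\vartheta(z_1)^4}.
\]
Replace $q$ by $q^p$, and put $e^{z_1}=q^s$ and $e^{z_2}=q^t$. If $1_s$ denotes the indicator function of the class of $s$ modulo $p$, the result is
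\[
X_{s,t}=\sum_{x,y\ge1}(1_s+1_{-s}-1_t-1_{-t})(y)\,x\,q^{xy},\qquad
Y_s=\sum_{x,y\ge1}(1_s-1_{-s})(y)\,x^2q^{xy}.
\]
These are combinations of the $E_{2,\chi}$ and the $E_{3,\chi}$ respectively, which proves \eqref{eig}. It also shows that the products are holomorphic at the cusps. They have $b=0$, $\ell_1=s$ and $p\mid A_2$, so they are admissible.

For (1), Lemma \ref{decomp} gives $k\ge2$ and $f=\sum\beta(y)x^{k-1}q^{xy}$. Here $\beta$ is a function modulo $p$ of parity $(-1)^k$ with $\beta(0)=0$, and $\sum_y\beta(y)=0$ if $k=2$. A nonzero Eisenstein series does not vanish at every cusp, so $b=0$.

Let $\Sigma=\{1\le s\le\frac{p-1}2:\beta(s)\ne0\}$, and let $[n]$ be the integer in $[1,\frac{p-1}2]$ congruent to $\pm n$ modulo $p$. The diamond operators replace $\beta(y)$ by $\beta(uy)$. So the numbers $\ell_u$ are, in some order, the numbers $\min_{s\in\Sigma}[us]$, and \eqref{val} gives
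\[
k=k(\Sigma):=\frac{24}{p^2-1}\sum_{u=1}^{(p-1)/2}\min_{s\in\Sigma}[us].
\]
Applying this to $Y_s$ and $X_{s,t}$ shows that $k(\Sigma)=3$ if $|\Sigma|=1$ and $k(\Sigma)=2$ if $|\Sigma|=2$. Adjoining a new element $s$ to $\Sigma$ strictly decreases $k(\Sigma)$, as one sees from the term with $[us]=1$. Hence $(k,|\Sigma|)$ is $(3,1)$ or $(2,2)$. Since $f$ has leading coefficient $1$, it is some $Y_s$ or $X_{s,t}$.

For (2) and (3), take $\alpha=1$ and $\alpha=2$ respectively. Every cuspidal eigenvalue $\lambda$, and each of its conjugates, satisfies $0<|\lambda|<p^\alpha$. So $\lambda/p^\alpha$ is not an algebraic integer, and $f$ is Eisenstein by Lemma \ref{decomp}. Now apply (1) and \eqref{eig}.
\end{proof}

\section{Filtrations and newforms of level $p$}\label{filt}

Fix an isomorphism $\C\cong\overline\Q_p$. Let $v$ be the valuation with $v(p)=1$, let $\omega$ be the Teichm\"uller character, and let a tilde denote reduction. Write $\M_w\subset\overline\F_p[[q]]$ for the space of level one forms of weight $w$ modulo $p$, and put $\theta=q\,d/dq$.

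For $0\ne h\in\M_w$, the filtration $\fil h$ is the least weight in which $h$ occurs. It is congruent to $w$ modulo $p-1$, and $\M_w\subset\M_{w+p-1}$. We use the following facts from \cite{Se,SD}.
\begin{enumerate}[(F1)]
\item $\fil(\theta h)\le\fil h+p+1$, with equality if $p\nmid\fil h$.
\item $\fil(\Delta h)=\fil h+12$ and $\fil(G_2h)=\fil h+p+1$. The latter holds because $-24G_2\equiv E_{p+1}$, and $E_{p+1}$ is prime to $E_{p-1}$ as a polynomial in $E_4,E_6$ modulo $p$.
\item $\fil(U_ph)\le p+(\fil h-1)/p$, with equality if $\fil h\equiv1\pmod p$. This follows from (F1), since $h-\theta^{p-1}h=(U_ph)(q^p)$ has filtration $p\fil(U_ph)$.
\end{enumerate}
The next lemma is the usual theta cycle computation \cite{J,KO}.

\begin{Lemma}\label{drop}
Let $h\ne0$ have filtration $W$, and suppose that $U_ph=0$. Define $0\le\rho\le p-1$ by $\rho\equiv1-W\pmod p$. Then $0\ne\theta^\rho h\in\M_{W+2\rho-p+1}$.
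\end{Lemma}

\begin{proof}
We have $\theta^{p-1}h=h$, so $\theta^\rho h\ne0$. Write $\fil(\theta^\rho h)=W+\rho(p+1)-n(p-1)$ with $n\ge0$. This is congruent to $n+1$ modulo $p$. If $n\le\rho$, then none of $n+1,\ldots,n+p-1-\rho$ is divisible by $p$. Applying (F1) $p-1-\rho$ times then gives $W=W+p^2-1-n(p-1)$. So $n=p+1$, a contradiction. Hence $n\ge\rho+1$.
\end{proof}

\begin{Corollary}\label{dropcor}
Let $0\ne Q\in\M_m$ with $m<p-1$, let $n\ge1$, and suppose that $U_p(\Delta^nQ)=0$. If $0\le\rho\le p-1$ and $\rho\equiv1-12n-m\pmod p$, then $\M_{m+2\rho-p+1}\ne0$.

In particular, if $f=\eta(\tau)^c\eta(p\tau)^d$ is admissible, $c$ is odd, $0<c<p$, and $U_pf\equiv0\pmod p$, then $c=3$.
\end{Corollary}

\begin{proof}
The form $\Delta^nQ$ has filtration $12n+m$, and $\theta^\rho(\Delta^nQ)=O(q^n)$ is divisible by $\Delta^n$. This gives the first claim. For the second, $f\equiv\Delta^n$ with $24n=c+pd$. Here $m=0$ and $\rho=(p+2-c)/2$, so $\M_{3-c}\ne0$. Since $\M_2=0$, we get $c=3$.
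\end{proof}

\begin{proof}[Proof of Theorem \ref{eta}]
Admissibility means that $pc+d$ and $c+pd$ are nonnegative multiples of $24$. As $c+d\le10<p-1$, it follows that $c,d\ge0$ and $\gcd(c,24)=\gcd(d,24)$. Suppose that $f$ satisfies a congruence. If $c$ is even, then $(c,d)$ is $(2,2)$ or $(4,4)$, and Theorem \ref{allp}(2) excludes the first pair. If $c$ is odd, then $c=3$ by Corollary \ref{dropcor}, and so $d=3$. The stated conditions on $p$ say that $24\mid pc+d$.

Conversely, Jacobi's identity $\eta(8\tau)^3=\sum_{n\ge1}\big(\frac{-4}n\big)nq^{n^2}$ gives $U_p\,\eta(8\tau)^3=-p\,\eta(8p\tau)^3$ for $p\equiv3\pmod4$. The form $\eta(6\tau)^4$ is the newform of weight $2$ and level $36$, which has complex multiplication by $\Q(\sqrt{-3})$ \cite{MO}. For $p\equiv5\pmod6$ it is killed by $T_p$, so $U_p\,\eta(6\tau)^4=-p\,\eta(6p\tau)^4$. Now apply the rule $U_p\big(h_1(q)h_2(q^p)\big)=h_2\,U_ph_1$ to $f(8\tau)$ and $f(6\tau)$ respectively. This gives $U_pf=-pf$.
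\end{proof}

For a form $H$ of weight $w$ and level $p$, put $H^*(\tau)=(p\tau)^{-w}H(-1/(p\tau))$. This operation is multiplicative. If $H\in M_w(\Gamma_0(p))$, then
\begin{equation}\label{trace}
\Tr H=H+p\,U_p(H^*)
\end{equation}
has level one \cite[\S3.2]{Se}.

Let $\chi$ be a nonprincipal character modulo $p$, with Gauss sum $\mathfrak g(\chi)$. Let $F=\sum\lambda_nq^n$ be a newform of level $p$ and character $\chi$, and put $F^c=\sum\overline{\lambda_n}q^n$. Then $\overline{\lambda_n}=\overline\chi(n)\lambda_n$ for $p\nmid n$. By \cite[Theorem 2.1]{AL} and the classical analogue for Eisenstein series,
\begin{equation}\label{fricke}
F^*=\pm\frac{\mathfrak g(\chi)}{p\lambda_p}F^c,\qquad
G_{1,\chi}^*=\pm\frac{\mathfrak g(\chi)}pG_{1,\overline\chi},\qquad
G_{k,\chi}^*=\pm\frac{\mathfrak g(\chi)}pE_{k,\overline\chi}\quad(k\ge2).
\end{equation}

\begin{Lemma}\label{key}
Let $w$ be even with $2\le k<w\le p-1$, and let $\chi=\omega^{w-k}$. If $h\in\mathcal S_k(\chi)$ has $p$-integral coefficients and $\tilde h\in\M_w$, then $\tilde h=0$.
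\end{Lemma}

\begin{proof}
Put $m=w-k$, and suppose that $\tilde h\ne0$. We first pass to a newform. Since $\chi(n)n^{k-1}\equiv n^{w-1}$ for all $n$, the Hecke operators on $\mathcal S_k(\chi)$, including $U_p$, reduce to the Hecke operators on $\M_w$. So the Hecke module generated by $\tilde h$ lies in $\M_w$ and contains a normalized eigenform. Apply the Deligne--Serre lifting lemma \cite[Lemme 6.11]{DS} to the lattice of forms in $\mathcal S_k(\chi)$ with integral coefficients in a sufficiently large finite extension of $\Q_p$. It shows that this eigenform is the reduction of a newform $F=\sum\lambda_nq^n\in\mathcal S_k(\chi)$. Thus $\tilde F\in\M_w$, and in particular $w\ge12$. Both $\lambda_p/p$ and $\overline{\lambda_p}/p$ are algebraic integers. We compute the filtration of $U_p(\tilde F^cG_2^m)$ in two ways.

First, $U_p\tilde F=0$ and $\tilde F^c=\theta^{p-1-m}\tilde F$. As $\fil\tilde F=w$, Lemma \ref{drop} shows that $\theta^{p+1-w}\tilde F$ is a nonzero element of $\M_{p+3-w}$. Its filtration is exactly $p+3-w$, because this number is less than $p-1$. None of the integers $3-w+i$ with $0\le i\le k-3$ is divisible by $p$. So $k-2$ applications of (F1) give
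\[
\fil\tilde F^c=p+3-w+(k-2)(p+1)=(k-1)p+1-m.
\]
By (F2), $\fil(\tilde F^cG_2^m)=(w-1)p+1$. By (F3),
\begin{equation}\label{high}
\fil U_p(\tilde F^cG_2^m)=w+p-1.
\end{equation}

Second, we use the standard facts \cite[Corollary 5.15 and Proposition 6.13]{Wa}
\[
\tfrac12L(0,\omega)\equiv-\tfrac1{24}\pmod p,\qquad v(\mathfrak g(\omega^{-j}))=\frac j{p-1}\quad(1\le j\le p-2).
\]
The first of these gives $G_{1,\omega}\equiv G_2$. Also $L(0,\omega^{-1})=-\frac1p\sum_{n=1}^{p-1}n\,\omega^{-1}(n)$ has valuation $-1$. Hence $E=2G_{1,\omega^{-1}}/L(0,\omega^{-1})$ is congruent to $1$ modulo $p$. The form $H=FE^m$ lies in $M_w(\Gamma_0(p))$, and $\tilde H=\tilde F$. By \eqref{fricke}, $pH^*=\xi F^cG_{1,\omega}^m$ for a constant $\xi$ with
\[
v(\xi)=v(\mathfrak g(\omega^m))+m\,v(\mathfrak g(\omega^{-1}))-v(\lambda_p)=1-v(\lambda_p)\le0.
\]
Now \eqref{trace} becomes
\[
U_p(F^cG_{1,\omega}^m)=\xi^{-1}\Tr H-\xi^{-1}H.
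\]
The left side and $\xi^{-1}H$ are $p$-integral, and so the level one form $\xi^{-1}\Tr H$ is $p$-integral too. Both terms on the right therefore reduce into $\M_w$. This contradicts \eqref{high}.
\end{proof}

\section{Expansions at the cusp $0$}\label{zero}

The next lemma converts a Ramanujan type congruence into conditions on the series $Q_m$ of \eqref{Qm}. It is valid for every prime $p\ge5$.

\begin{Lemma}\label{taylor}
Let $f$ be an admissible product of weight $k$ that satisfies a Ramanujan type congruence modulo $p$. Let $m$ be even with $0\le m\le p-3$.
\begin{enumerate}[(1)]
\item If $b=0$ and $m>k$, then $Q_m=\sum\gamma(n)q^n$ satisfies $\gamma(n)\equiv\sigma_{m-1}(n)\gamma(1)\pmod p$ for all $n\ge1$.
\item If $b>0$ and $k<12b+m\le p-1$, then $Q_m\equiv0\pmod p$.
\item Suppose that $b>0$, that $12b+m\equiv w\pmod{p-1}$ with $k<w\le p-1$, and that $12b+m\le p(w-1)$. Then $U_p(\Delta^bQ_m)\equiv0\pmod p$.
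\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/p}$ and $N=\sum_{j\ge1}a_j=12b-k$. By \eqref{klein} and the transformation law for Klein forms,
\begin{equation}\label{g}
g:=p^kf^*=\Delta^b\prod_jK_{(0,-j/p)}^{a_j}=\Delta^b\prod_j\vartheta(2\pi ij/p)^{a_j}.
\end{equation}
Represent the diamond operator $\langle u\rangle$ by a matrix with lower row $(C,D)$, where $2p^2\mid C$ and $D\equiv u\pmod p$. This matrix sends $K_{(0,-j/p)}$ to $K_{(-jC/p,-jD/p)}=K_{(0,-jD/p)}$. As $D$ is odd, it follows that $g|\langle u\rangle$ is obtained by applying the automorphism $\varsigma_u:\zeta\mapsto\zeta^u$ to the coefficients of $g$.

The map $\zeta\mapsto e^z$ identifies $\Z_p[\zeta]/(p)$ with $\F_p[z]/(z^{p-1})$, and $\varsigma_u$ becomes $z\mapsto uz$. So $z$ lifts to a uniformizer $\varpi$ with $\varsigma_u\varpi=\omega(u)\varpi$. Each factor $\vartheta(2\pi ij/p)/\varpi$ is a unit of $\Z_p[\zeta][[q]]$, and modulo $\varpi^{p-2}$ it corresponds to $\pm\vartheta(jz)/z$. Therefore
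\[
g=\sum_{m=0}^{p-2}\varpi^{N+m}g_m,\qquad g_m\in\Z_p[[q]],\qquad g_m\equiv\kappa\Delta^bQ_m\pmod p\quad(m\le p-3),
\]
where $\kappa=\pm\prod j^{a_j}$ is a $p$-adic unit. By the first paragraph, $\varpi^{N+m}g_m$ is the component of $g$ with character $\chi=\omega^{12b+m-k}$.

In each of the three cases $\chi=\omega^{w-k}$ with $k<w\le p-1$, where $w=12b+m$ in (1) and (2). In particular $\chi$ is not principal. By Lemma \ref{decomp}, the $\overline\chi$-component of $f$ lies in $\C E_{k,\overline\chi}\oplus\mathcal S_k(\overline\chi)$. Complex conjugation preserves algebraic integers, so \eqref{fricke} gives
\[
g_m\in\C G_{k,\chi}\oplus\mathcal S_k(\chi).
\]
If $b>0$, then $g_m$ has no constant term. Since $L(1-k,\chi)\ne0$, in that case $g_m\in\mathcal S_k(\chi)$.

For (1), let $t_n=\sum_{x\mid n}\chi(x)x^{k-1}\equiv\sigma_{m-1}(n)$ be the eigenvalue of $T_n$ on $G_{k,\chi}$. The form $(T_n-t_n)g_m$ lies in $\mathcal S_k(\chi)$ and reduces into $\M_m$. Its reduction is zero by Lemma \ref{key}, and the coefficient of $q$ gives the claim.

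For (2), apply Lemma \ref{key} to $g_m$. For (3), suppose that $U_p\tilde g_m\ne0$. Its filtration is congruent to $w$ modulo $p-1$, and is less than $w+p-1$ by (F3). So $U_p\tilde g_m\in\M_w$, and Lemma \ref{key} applied to $U_pg_m$ gives a contradiction.
\end{proof}

Since $Q_0=1$, the case $m=0$ of Lemma \ref{taylor}(2) proves Theorem \ref{allp}(4).

\section{Higher levels: a proof of Theorem \ref{main}}\label{higher}

The listed products satisfy congruences by Theorems \ref{allp} and \ref{eta}. For the converse we may assume $k\ge3$, by Theorem \ref{allp}(2). A product satisfying a congruence vanishes at all the cusps $u/p$, by Lemma \ref{decomp}. If it is not a cusp form, it therefore has $b=0$ and $c(f)=0$.

Suppose that the theorem fails in weight $k$. Then for infinitely many $p$ there is an unlisted product $f$ that satisfies a congruence and has $c(f)$ zero or odd. Apply the construction of Section \ref{polytope} to these products. By \eqref{cd} there are three cases.

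\subsection*{The case $c=0$, $d>0$}
Here $b=d/24$ is positive and independent of $p$. Lemmas \ref{taylor}(2) and \ref{limit}(1) give $\mathcal Q_m=0$ for all $m>k$. By Lemma \ref{limit}(2), $f=\Delta(p\tau)^b$. Then $U_pf=\Delta^b\not\equiv0\pmod p$, a contradiction.

\subsection*{The case of odd $c$}
Here $d$ is odd as well. Fix an even $m\ge0$. For large $p$, Lemma \ref{taylor}(3) applies with
\[
w=\frac{p-1}2+\frac{c+d}2+m,
\]
and gives $U_p(\Delta^bQ_m)\equiv0$. In Corollary \ref{dropcor} we have $\rho=(p+2-d)/2-m$. So $Q_m\equiv0$ unless $\M_{3-d-m}\ne0$. It follows that $\mathcal Q_m=0$ for $m>3-d$, and Lemma \ref{limit}(2) gives $f=\eta(\tau)^c\eta(p\tau)^d$.

The inequality $c+pd\ge0$ forces $d\ge1$ for large $p$. The case $m=0$ shows that $\M_{3-d}\ne0$, so $d=3$. Corollary \ref{dropcor} gives $c=3$, and then $p\equiv7\pmod8$ by admissibility. So $f$ is listed, a contradiction.

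\subsection*{The case $c=d=0$}
Here $b=0$ and $\sum\epsilon_j=-k$. We show that $f$ is an Eisenstein series for almost all $p$. Put
\[
\phi(z)=\prod_{j=1}^r\vartheta(\nu_jz)^{\epsilon_j}=\sum_{n\ge0}\phi_n(z)q^n=\kappa z^{-k}\sum_{m\ge0}\mathcal Q_mz^m,\qquad\kappa=\prod_j\nu_j^{\epsilon_j}.
\]
Let $\Lambda\subset\C$ be the subgroup generated by the $\nu_j/2$. It is free of finite rank, so the span $\C[\Lambda]$ of the functions $e^{\lambda z}$ with $\lambda\in\Lambda$ is a ring of Laurent polynomials. By \eqref{theta},
\[
\phi_0=\prod_j(e^{\nu_jz/2}-e^{-\nu_jz/2})^{\epsilon_j},\qquad\phi_n\in\phi_0\cdot\Z[\Lambda].
\]
For $n\ge1$ define
\begin{equation}\label{hn}
h_n=\phi_n(z)-\sum_{x\mid n}x^{k-1}\phi_1(xz).
\end{equation}
By Lemmas \ref{taylor}(1) and \ref{limit}(1), the coefficient of $z^{m-k}$ in $h_n$ vanishes for every $m>k$. So $h_n$ is a polynomial in $1/z$. It also lies in the fraction field of $\C[\Lambda]$, over which $z$ is transcendental. Hence $h_n$ is a constant.

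Next we claim that $\phi_1\in\C[\Lambda]$. Regard the $\phi_n$ as rational functions on the torus $\operatorname{Spec}\C[\Lambda]$. Their poles lie on a finite set of irreducible hypersurfaces that does not depend on $n$. Each has the form $e^{\lambda z}=\xi$, with $\lambda$ primitive in $\Lambda$ and $\xi$ a root of unity. If $\phi_1$ had a pole along one of them, then $\phi_1(nz)$ would have poles along $n$ distinct hypersurfaces, one for each $n$th root of $\xi$. For prime $n$, however, \eqref{hn} says that $n^{k-1}\phi_1(nz)=\phi_n-\phi_1-h_n$. Taking $n$ large proves the claim. Thus $\phi_1$ is a finite sum
\[
\phi_1=\sum_{\lambda\in\Lambda}\beta_\lambda e^{\lambda z},\qquad\beta_{-\lambda}=(-1)^k\beta_\lambda.
\]

Because $\sum\epsilon_j\nu_j^2=0$, the coefficient $\kappa\mathcal Q_k$ of $z^0$ in $\phi$ is a modular form of level one and weight $k$. It is zero if $k$ is odd. Let $h$ be its cuspidal part, which does not depend on $p$. Comparing coefficients of $z^0$ in \eqref{hn} shows that $\sum_{n\ge1}h_nq^n$ is the sum of $h$, an Eisenstein series of level one, and a constant.

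We now return to level $p$. The group of integral linear relations among the $\nu_j$ is finitely generated. By \eqref{los}, for almost all $p$ the assignment $\nu_j/2\mapsto n_j(p)/2$ therefore extends to a homomorphism $\Lambda\to\F_p$, written $\lambda\mapsto\bar\lambda$. The substitution $e^{\lambda z}\mapsto\zeta^{\bar\lambda}$ sends each factor of $\phi_0$ to a nonzero number. It sends $\phi$ to $\pm g$, with $g$ as in \eqref{g}. So \eqref{hn} gives
\[
\pm g=\text{constant}+\sum_{x,y\ge1}\beta(x)x^{k-1}q^{xy}+\sum_{n\ge1}h_nq^n,\qquad\beta(x)=\sum_\lambda\beta_\lambda\zeta^{x\bar\lambda}.
\]
The function $\beta$ has period $p$ and parity $(-1)^k$. Up to a constant, the double sum is thus a combination of the $G_{k,\chi}$ and, for even $k$, of $G_k$. A constant modular form of positive weight is zero, so the cuspidal part of $g$ is $\pm h$. Equivalently, $f=E\pm h(p\tau)$ with $E$ Eisenstein.

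By Lemma \ref{decomp}, $U_pE=p^{k-1}E$. Hence
\[
\pm\big(h(\tau)-p^{k-1}h(p\tau)\big)=U_pf-p^{k-1}f\in p\Z[[q]].
\]
Each coefficient of $h$ therefore lies in $p\Z$ for infinitely many $p$, and $h=0$. So $f$ is Eisenstein for almost all $p$, and it is listed by Theorem \ref{allp}(1). This contradiction completes the proof. \qed

\section{Chimeral Ramanujan type congruences}\label{chimeral}

The products in Theorem \ref{chim} are values of elliptic functions that have no residues.

\begin{proof}[Proof of Theorem \ref{chim}]
Let $\Phi(z)=\prod_n\vartheta(nz)^{e_n}$, where $(e_1,e_2,\ldots)$ is given, in the order of the theorem, by
\[
\begin{array}{lll}
1.\ (-5,3,0,-2,1),&2.\ (2,-4,-3,1,1),&3.\ (-1,-1,-3,2),\\
4.\ (-2,1,-3,0,1),&5.\ (-5,4,-3,1),&6.\ (-2,3,-3,-2,0,0,1),\\
7.\ (-3,2,-1,-2,0,1),&8.\ (5,2,2,1,1,-2).
\end{array}
\]
In each case $\sum n^2e_n=0$ and $\sum e_n\in\{-3,9\}$, so $\Phi$ is an odd elliptic function. Take $s=(p-1)/2$ in cases 4 and 6, and $s=1$ otherwise. By \eqref{klein}, $f_{\vec a}$ is $\pm\Delta(p\tau)^b$ times the image of $\Phi$ under the substitution
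\begin{equation}\label{sub}
q\mapsto q^p,\qquad e^z\mapsto q^s.
\end{equation}
Here $b=1$ in case 8 and $b=0$ otherwise.

Let $Z$ be the Weierstrass zeta function minus the $\mathbb R$-linear function that makes it periodic. Then $Z$ is odd and $\Phi'/\Phi=\sum ne_nZ(nz)$. If $\Phi$ has order $o$ at a torsion point $T$, then $\Phi(T+t)$ is a constant multiple of
\[
t^{o}\Big(1+\mu_1t+\frac{\mu_1^2+\mu_2}2t^2+\cdots\Big),\qquad
\mu_1=\sum_{nT\ne0}ne_nZ(nT),\quad\mu_2=-\sum_{nT\ne0}n^2e_n\wp(nT).
\]
The nonzero poles are as follows.
\begin{itemize}
\item In cases 1, 6 and 7 there are double poles at the points of order $4$. There $\mu_1=(e_1-3e_3+5e_5-7e_7)Z(T)=0$.
\item In case 8 there are double poles at the points of order $6$. There $\mu_1=(e_1-5e_5)Z(T)+(2e_2-4e_4)Z(2T)=0$.
\item In case 2 there are triple poles at the points of order $2$. There $\mu_1=0$ and $\mu_2=-(e_1+9e_3+25e_5)\wp(T)=0$.
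\item In cases 2 to 6 there are triple poles at the points of order $3$. There $\mu_2=-27\wp(T)$ and $\mu_1=(e_1-2e_2+4e_4-5e_5+7e_7)Z(T)=\pm9Z(T)$. The classical identity $\big(\sum Z(z_i)\big)^2=\sum\wp(z_i)$, valid for $z_1+z_2+z_3=0$, gives $3Z(T)^2=\wp(T)$. So $\mu_1^2+\mu_2=0$.
\end{itemize}
All these residues vanish, and the residue at $0$ then vanishes by the residue theorem.

Write $\Phi=R(\wp)\wp'$, so that $R(x)$ is a rational function with no residues. Let $\mathcal A=\Z_{(p)}((q))$. Let $D\in\mathcal A[x]$ be the monic polynomial whose roots are the distinct values of $\wp$ at nonzero $12$-torsion points. Since $6\Delta$ is a unit of $\mathcal A$, the $12$-torsion is \'etale, and $D$ and $D'$ generate the unit ideal of $\mathcal A[x]$.

We have $\Phi=\prod\psi_n^{e_n}$, where the $\psi_n=\vartheta(nz)/\vartheta(z)^{n^2}$ are the division polynomials. It follows that $R\in D^{-3}\mathcal A[x]$, and $R$ is bounded at infinity. Hermite reduction, which here divides only by $2$, gives
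\[
R=\Psi'+P/D,\qquad\Psi\in\mathcal A[x,1/D],\quad\deg P<\deg D.
\]
As $R$ has no residues, $P=0$.

Now make the substitution \eqref{sub}. The element $D(\wp)=\pm\psi_2\psi_{12}/24$ becomes a unit of $\Z_{(p)}((q))$, by its product expansion. Modulo $p$, the operator $\theta$ kills series in $q^p$, and $\theta\wp\equiv\wp'$ by \eqref{wp}. Hence
\[
f_{\vec a}\equiv\pm\theta\big(\Delta(p\tau)^b\Psi(\wp)\big)\pmod p,
\]
and so $U_pf_{\vec a}\equiv0\pmod p$.

Finally, $\ell_u/p$ is the value at $x=us/p$ of $b+\frac12\sum e_n(\langle nx\rangle^2-\langle nx\rangle)$. This function is even, periodic, continuous and piecewise linear. It attains its minimum at a point with $nx\in\Z$ for some $n$ with $e_n<0$. Evaluation at $x=0,\frac16,\frac14,\frac13,\frac12$ shows that it is nonnegative, so the products are admissible. For large $p$ they have $c(f)=0$ and at least four nonzero exponents $a_i$ with $i\ge1$. They are therefore not among the $Y_s$, and the congruences are chimeral by Theorem \ref{main}(1).
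\end{proof}

\section{Discussion of the remaining cases}\label{discussion}

Theorem \ref{main} falls short of a complete classification in two ways. First, its proof uses compactness and supplies no value for $p_0(k)$ when $k\ge3$. For a given prime, Lemma \ref{taylor} provides explicit necessary conditions on the power sums $A_m$ modulo $p$.

Second, the cusp forms with $c(f)$ positive and even are not classified beyond Theorems \ref{allp} and \ref{eta}. For these, with $c$ and $d$ as in \eqref{cd} and $p$ large, Lemma \ref{taylor}(3) requires
\[
U_p(\Delta^bQ_m)\equiv0\pmod p\qquad\text{for all even }0\le m\le p-3\text{ with }k+2\le\frac{c+d}2+m\le p-1.
\]
We expect that only eta quotients meet all these conditions when $p$ is large in terms of $k$, but we have not proved it. Even for eta quotients, the answer in higher weight depends on the arithmetic of the individual prime. The form $\Delta$ is itself an admissible product with $c(\Delta)=24$. By the Hecke recursion, it satisfies a Ramanujan type congruence exactly when $p$ divides its $p$th coefficient, as happens for $p=2411$. A full list in weight $12$ would therefore include a determination of the non-ordinary primes of $\Delta$.

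\end{document}
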